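\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\Large\bf Matrix subadditivity from a tangent line}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the Aujla--Bourin inequality
$f(A+B)\le Uf(A)U^*+Vf(B)V^*$ for monotone concave functions with
$f(0)\ge 0$. The matrix Jensen inequality behind the known proof is not
needed: a tangent line to $f$ and Weyl's monotonicity principle suffice.
Increasing and decreasing functions are treated together, without any
limit argument. The unitary version of Choi's inequality follows in the
same way.
\end{abstract}

{\bf AMS} classification: 15A42; 15A60; 47A63

\vskip 1cm
{\bf 1. Introduction}
\vskip 10pt

We write ${\cal M}_n$ for the complex $n\times n$ matrices, ${\cal H}_n$
for the Hermitian ones and ${\cal S}_n$ for the positive semidefinite
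ones. The eigenvalues of $H\in{\cal H}_n$ are
$\lambda_1(H)\ge\dots\ge\lambda_n(H)$. The words increasing and
decreasing are meant in the weak sense. Two textbook facts [4] will be
used.

\vskip 10pt
{\bf Fact 1.} (Weyl) {\it Let $H,K\in{\cal H}_n$. Then $H\le UKU^*$ for
some unitary $U$ if and only if $\lambda_k(H)\le\lambda_k(K)$ for all
$k$.}

\vskip 5pt
{\bf Fact 2.} {\it For $T\in{\cal M}_n$, the matrices $TT^*$ and $T^*T$
have the same eigenvalues, with the same multiplicities.}
\vskip 10pt

If $f$ is concave on $[0,\infty)$ and $f(0)\ge0$, then $f(t)/t$ is
decreasing. Hence, for $a,b>0$ and $c=a+b$,
$$
f(c)=a\,\frac{f(c)}{c}+b\,\frac{f(c)}{c}\le f(a)+f(b).
$$
For matrices the obstacle is that $f(t)/t$ need not be operator
decreasing. But every tangent line $\ell(t)=\alpha+\beta t$ to $f$ has
$\alpha\ge0$, so that $\ell(t)/t=\alpha/t+\beta$ is operator decreasing.
Since Fact~1 lets us compare eigenvalues one at a time, we are free to use
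a different tangent for each of them.

Section 2 turns this observation into a proof of the main theorem of Aujla
and Bourin [3], compares it with the earlier proof, and ends with a
similar argument for unital positive maps.

\vskip 20pt
{\bf 2. Eigenvalue inequalities from tangent lines}
\vskip 10pt

{\bf Theorem 2.1.} (Aujla--Bourin [3]) {\it Suppose that
$f:[0,\infty)\to\mathbb{R}$ is concave and monotone, and that $f(0)\ge0$.
For any $A,B\in{\cal S}_n$ one can find unitaries $U,V$ with
$$
f(A+B)\le Uf(A)U^*+Vf(B)V^*.
$$}

Changing $f$ to $-f$ gives the superadditive form for monotone convex
functions with $f(0)\le0$, and taking traces gives Rotfel'd's inequality.
Note that $f$ may take negative values or have a jump at $0$.

\vskip 10pt
{\bf Proof.} Put $C=A+B$. We may assume $f(0)=0$, since subtracting $f(0)$
from $f$ only strengthens the claim. Then $A$, $B$, $f(A)$, $f(B)$ and
$f(C)$ all vanish on $\ker C$, so by restricting to $(\ker C)^\perp$ we
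may assume that $C$ is invertible.

Let $\varepsilon=1$ if $f$ is increasing and $\varepsilon=-1$ otherwise,
so that $\varepsilon f\ge0$. The matrix $G=(\varepsilon f(C)C^{-1})^{1/2}$
commutes with $C$, hence
\begin{equation}
f(C)=\varepsilon GAG+\varepsilon GBG.
\end{equation}
By Fact 1 and the symmetry between $A$ and $B$, it suffices to show that,
for each $k$,
\begin{equation}
\lambda_k(\varepsilon GAG)\le\lambda_k(f(A)).
\end{equation}

Let $a$ be the $k$-th largest eigenvalue of $A$ if $\varepsilon=1$, and
the $k$-th smallest if $\varepsilon=-1$. Thus $\lambda_k(f(A))=f(a)$.
There are reals $\alpha,\beta$ with
$$
\alpha\ge0,\qquad \varepsilon\beta\ge0,\qquad \alpha+\beta a=f(a),\qquad
\varepsilon G^2\le\alpha C^{-1}+\beta I.
$$
Indeed, if $a>0$, take a tangent (that is, supporting) line
$\alpha+\beta t\ge f(t)$ at $a$. Its slope has the stated sign by
monotonicity, $t=0$ gives $\alpha\ge0$, and division by $t$ gives the last
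relation. If $a=0$, take $\alpha=0$ and
$\beta=\lambda_1(\varepsilon G^2)$.

From $C^{-1/2}AC^{-1/2}\le I$ and Fact 2 we get
$A^{1/2}C^{-1}A^{1/2}\le I$. Therefore
\begin{equation}
\varepsilon A^{1/2}G^2A^{1/2}
\le\alpha A^{1/2}C^{-1}A^{1/2}+\beta A
\le\alpha I+\beta A.
\end{equation}
Fact 2 with $T=GA^{1/2}$, then Fact 1, and then $\varepsilon\beta\ge0$
give
$$
\lambda_k(\varepsilon GAG)=\lambda_k(\varepsilon A^{1/2}G^2A^{1/2})
\le\lambda_k(\alpha I+\beta A)=\alpha+\beta a=f(a),
$$
which is (2). \qquad $\Box$

\vskip 10pt
The closest earlier argument is the original one [3], which is also the
proof given in the survey of Bourin and Lee [6, Theorem 3.1]. The
splitting (1) occurs in [3] in another notation, and the normalization
$f(0)=0$ with the sign $\varepsilon$ follows [6]. The difference lies in
(2), which carries the difficulty of the theorem. Both papers deduce it
from a separate result, the Jensen type inequality
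$$
\lambda_k(Xf(C)X^*)\le\lambda_k(f(XCX^*))
$$
for contractions $X$ (see [5, 8]), applied to $X=A^{1/2}C^{-1/2}$. That
result is proved by combining Jensen's inequality for vector states with a
minimax argument on spectral subspaces; in [6] a dilation is then used to
pass from compressions to contractions. Here the single line (3) replaces
all of this, and concavity is used only to draw a tangent.

The matrix $A^{1/2}f(C)C^{-1}A^{1/2}$ in (3) also appears in work of
Uchiyama [9] and of Bourin and Uchiyama [7] on operator concave functions,
for which it is dominated by $f(A)$ itself. For $f\ge0$, Aouichaoui and
Lee [2] recently showed that one can require $Uf(A)U^*\le f(A+B)$ in
addition. Their proof takes Theorem 2.1 as an input, and we do not reprove
their refinement.

\vskip 10pt
The same use of Fact 1 gives the substitute for Choi's inequality in
[3, Theorem 2.4], proved there through Stinespring's dilation. Antezana,
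Massey and Stojanoff [1] already treated such inequalities without
dilation, and the relation (4) below occurs in their paper.

\vskip 10pt
{\bf Theorem 2.2.} [1, 3] {\it Suppose that
$\Phi:{\cal M}_m\to{\cal M}_n$ is linear, positive and unital, that
$A\in{\cal H}_m$, and that $f$ is convex on an interval containing the
spectrum of $A$. Then, for $1\le k\le n$,
$$
\sum_{j=1}^k\lambda_j(f(\Phi(A)))\le\sum_{j=1}^k\lambda_j(\Phi(f(A))).
$$
For monotone $f$ one even has
$\lambda_k(f(\Phi(A)))\le\lambda_k(\Phi(f(A)))$.}

\vskip 10pt
The concave version follows on changing $f$ to $-f$.

\vskip 10pt
{\bf Proof.} Put $H=\Phi(A)$, so that
$\lambda_m(A)I\le H\le\lambda_1(A)I$, and let $\Sigma$ be the union of the
spectra of $A$ and $H$. Given an eigenvalue $a$ of $H$, let $\ell$ be the
affine function that agrees with $f$ at $a$ and at an adjacent point of
$\Sigma$. (If $\Sigma=\{a\}$, take the constant $f(a)$.) By convexity
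$\ell\le f$ on $\Sigma$, hence
\begin{equation}
\ell(H)=\Phi(\ell(A))\le\Phi(f(A)).
\end{equation}
If $f$ is increasing (resp.\ decreasing), so is $\ell$. Taking for $a$ the
$k$-th largest (resp.\ smallest) eigenvalue of $H$, we obtain
$$
\lambda_k(f(H))=f(a)=\lambda_k(\ell(H))\le\lambda_k(\Phi(f(A))).
$$
For general $f$, choose orthonormal vectors $h_j$ with $Hh_j=a_jh_j$ and
$f(a_j)=\lambda_j(f(H))$. Then (4) with $a=a_j$ gives
$\lambda_j(f(H))\le\langle h_j,\Phi(f(A))h_j\rangle$. It remains to sum
over $j\le k$ and to apply Ky Fan's maximum principle [4]:
$\sum_{j\le k}\langle h_j,Kh_j\rangle\le\sum_{j\le k}\lambda_j(K)$ for
every $K\in{\cal H}_n$. \qquad $\Box$

\begin{thebibliography}{9}

\bibitem{1} J. Antezana, P. Massey and D. Stojanoff, Jensen's inequality
and majorization, arXiv:math/0411442.

\bibitem{2} M. A. Aouichaoui and E.-Y. Lee, Solutions to some open
problems in matrix analysis, arXiv:2609.20094.

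\bibitem{3} J. S. Aujla and J.-C. Bourin, Eigenvalue inequalities for
convex and log-convex functions, Linear Algebra Appl. 424 (2007) 25--35;
arXiv:math/0601757.

\bibitem{4} R. Bhatia, Matrix Analysis, Springer, New York, 1997.

\bibitem{5} J.-C. Bourin, Convexity or concavity inequalities for
Hermitian operators, Math. Inequal. Appl. 7 (2004) 607--620.

\bibitem{6} J.-C. Bourin and E.-Y. Lee, Unitary orbits of Hermitian
operators with convex or concave functions, Bull. London Math. Soc. 44
(2012) 1085--1102; arXiv:1109.2384.

\bibitem{7} J.-C. Bourin and M. Uchiyama, A matrix subadditivity
inequality for $f(A+B)$ and $f(A)+f(B)$, Linear Algebra Appl. 423 (2007)
512--518.

\bibitem{8} L. G. Brown and H. Kosaki, Jensen's inequality in semi-finite
von Neumann algebras, J. Operator Theory 23 (1990) 3--19.

\bibitem{9} M. Uchiyama, Subadditivity of eigenvalue sums, Proc. Amer.
Math. Soc. 134 (2006) 1405--1412.

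\end{thebibliography}

\end{document}
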